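# SMALL UNIONS AND COVERING NUMBERS WITHOUT PCF THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shelah's theorem that, for regular $\lambda>\kappa>\aleph_0$, the inequality $\operatorname{cov}(\mu,\kappa,\kappa,2)<\lambda$ holds for all $\mu<\lambda$ exactly when any $\lambda$ subsets of any $\mu<\lambda$, each of size $<\kappa$, include $\lambda$ whose union has size $<\kappa$. This is the theorem of *Further cardinal arithmetic* which determines the cofinality of $(\mathcal S_{\le\aleph_0}(\lambda),\subseteq)$ for real valued measurable $\lambda$. We reduce it to a covering lemma (Section 1), make three observations on products of ordinals (Section 2), and deduce the lemma (Section 3). No theorem of pcf theory is quoted, and we use neither $I[\lambda]$, club guessing nor elementary submodels.

## Annotated Contents

**1. Small unions and the cofinality of $\mathcal S_{<\kappa}(\mu)$**

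[We state [Sh430, 3.1] and derive it from the covering lemma 1.2 by two diagonalizations. The answer to Fremlin's problem follows in 1.3.]

**2. Cofinal sets and their limits in small products**

[The assumption on small unions gives each small product a cofinal subset of size $\le\lambda$. It also implies that such a subset has at most $\lambda$ limits of increasing $\kappa$-sequences (2.3). This count takes the place of the pcf generators.]

**3. Covering by countably many chains**

[We prove 1.2, reaching each point of a given set by a finite descent from above.]

**Notation.** Throughout, $\lambda>\kappa>\aleph_0$ are regular cardinals, and *small* means of cardinality $<\kappa$. The family of small subsets of $X$ is $\mathcal S_{<\kappa}(X)$, and $\operatorname{cov}(\mu,\kappa,\kappa,2)$ is the cofinality of $(\mathcal S_{<\kappa}(\mu),\subseteq)$. "Increasing" is meant in the weak sense unless we say otherwise. We often use the following fact.

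$(*)$ If $\operatorname{cf}(\delta)=\kappa$, then every increasing $\delta$-sequence of subsets of a small set is eventually constant.

[Why? Fewer than $\kappa$ points enter, so the stages at which they enter are bounded in $\delta$.]

## 1. Small Unions and the Cofinality of $\mathcal S_{<\kappa}(\mu)$

Conditions (A) and (B) below come from the work of Rubin and Shelah on partitions of trees [RuSh117]. Shelah proved their equivalence in [Sh430, 3.1] and deduced the first result announced in the abstract of that paper, which answers a question of Fremlin. We reprove the theorem and this conclusion. The other, independent, topics of [Sh430] are not treated here.

The original argument is the only proof of the full equivalence known to us. Fremlin [Fr, §542] treats the application to quasi-measurable cardinals, using pcf theory. Two recent papers simplify neighbouring results. Eisworth [Ei] proves the cov versus pp theorem without Skolem hulls, but quotes the existence of pcf generators. Golshani [Go] obtains Shelah's bounds on $\aleph_\omega^{\aleph_0}$ without quoting pcf theory, assuming $2^{\aleph_0}<\aleph_\omega$. No such assumption is available here, since the theorem is easy when $2^{<\kappa}<\lambda$.

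**1.1 Theorem** (Shelah). *For regular $\lambda>\kappa>\aleph_0$, the following are equivalent.*

*(A) $\operatorname{cov}(\mu,\kappa,\kappa,2)<\lambda$ whenever $\mu<\lambda$.*

*(B) For each $\mu<\lambda$ and each sequence $\langle a_\alpha:\alpha<\lambda\rangle$ of small subsets of $\mu$, there is $W\subseteq\lambda$ such that $|W|=\lambda$ and $\bigcup_{\alpha\in W}a_\alpha$ is small.*

*(B)$^+$ The same as (B), with $W$ stationary.*

**1.1A Remark.** (1) The statement in [Sh430] has a further parameter $\theta$, which is assumed there to equal $\kappa$. Clause (B)$^+$ is the strengthening noted in [Sh430, 3.1A(2)].

(2) We keep Shelah's plan: choose the $a_\alpha$ diagonally, capture $\kappa$ members of $W$ by countably many chains of small sets, and contradict $(*)$. His proof carries this out with three systems of elementary submodels and the following results.

- The "no holes" theorem for pp [Sh355, 2.3] and the equality $\operatorname{cf}(\prod\mathfrak a)=\max\operatorname{pcf}\mathfrak a$. We use the direct arguments 2.1 and 2.2.
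- The choice, through pcf generators and scales, of one function whose restrictions to many sets all lie in a given model [Sh371, 1.4]. We use the count 2.3.
- The recovery of a model from its characteristic function [Sh400, 3.3A, 5.1A]. We use only the well-foundedness of the ordinals.
- The existence of stationary sets in $I[\lambda]$ [Sh420, §1]. Nothing is needed in its place.

(3) Two changes account for most of the saving. First, (B) itself bounds the number of limits of $\kappa$-sequences of functions (2.3). Second, (B) immediately excludes $\operatorname{cov}(\mu,\kappa,\kappa,2)=\lambda$, so it is enough to prove bounds of the form "$\le\lambda$". If such a bound fails, a diagonal construction can meet $\lambda$ demands at *every* step, and approachability is not needed.

All the work is in the next lemma, which is proved in Sections 2 and 3. For a family $\mathcal P$, call a set $X$ a *$\mathcal P$-union* if $X=\bigcup_{\zeta<\kappa}x_\zeta$ for some increasing sequence of members $x_\zeta$ of $\mathcal P$. Since $\kappa$ is regular, every small subset of a $\mathcal P$-union is included in a member of $\mathcal P$.

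**1.2 Lemma.** *Assume (B). There is $\mathcal P\subseteq\mathcal S_{<\kappa}(\lambda)$ with $|\mathcal P|\le\lambda$ such that every $A\subseteq\lambda$ of cardinality $\kappa$ is covered by countably many $\mathcal P$-unions.*

*Proof of 1.1.*

**(A)$\Rightarrow$(B)$^+$.** Fix a cofinal subfamily of $\mathcal S_{<\kappa}(\mu)$ of size $<\lambda$, and assign to each $\alpha$ a member which includes $a_\alpha$. The nonstationary ideal is $\lambda$-complete, so the assignment is constant on a stationary set.

**(B)$^+\Rightarrow$(B).** A stationary subset of $\lambda$ has cardinality $\lambda$.

**(B)$\Rightarrow$(A).** Suppose that $\mu<\lambda$ is a counterexample to (A).

*First Case: $\operatorname{cov}(\mu,\kappa,\kappa,2)=\lambda$.* Let $\{b_\beta:\beta<\lambda\}$ be cofinal in $\mathcal S_{<\kappa}(\mu)$. No smaller family is cofinal, so for each $\alpha<\lambda$ there is a small $a_\alpha\subseteq\mu$ included in no $b_\beta$ with $\beta<\alpha$. Take $W$ from (B). Some $b_\beta$ includes $\bigcup_{\alpha\in W}a_\alpha$, and any $\alpha\in W$ above $\beta$ gives a contradiction.

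*Second Case: $\operatorname{cov}(\mu,\kappa,\kappa,2)>\lambda$.* Take $\mathcal P$ from 1.2. By induction on $\alpha<\lambda$ choose small sets $a_\alpha\subseteq\mu$ such that
$$a_\alpha\not\subseteq\bigcup\{a_\beta:\beta\in x\cap\alpha\}\qquad\text{for every }x\in\mathcal P.$$
This is possible because the right side ranges over at most $\lambda$ small sets.

Take $W$ from (B), and let $A$ consist of its first $\kappa$ elements. As $\kappa$ is regular and uncountable, 1.2 gives a $\mathcal P$-union $X$ such that $A'=A\cap X$ has order type $\kappa$. For $\alpha\in A'$ put
$$u_\alpha=\bigcup\{a_\beta:\beta\in A'\cap\alpha\}.$$
The set $A'\cap\alpha$ is a small subset of $X$, so it is included in some $x\in\mathcal P$. Hence $a_\alpha\not\subseteq u_\alpha$. But $a_\alpha\subseteq u_{\alpha'}$ for all $\alpha'>\alpha$ in $A'$. So the $u_\alpha$ form a strictly increasing $\kappa$-sequence of subsets of the small set $\bigcup_{\beta\in W}a_\beta$, contrary to $(*)$. $\blacksquare_{1.1}$

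For completeness we include Shelah's deduction of [Sh430, 3.2].

**1.3 Conclusion.** (1) *Suppose that $I$ is a proper $\lambda$-complete ideal on $\lambda$ containing the bounded sets, and that there are no $\kappa$ pairwise disjoint subsets of $\lambda$ outside $I$. Then (A) holds, and $\operatorname{cov}(\lambda,\kappa,\kappa,2)=\lambda$.*

(2) *Every real valued measurable $\lambda$ satisfies $\operatorname{cf}(\mathcal S_{\le\aleph_0}(\lambda),\subseteq)=\lambda$.*

*Proof.* (1) We check (B). Let $\mu<\lambda$ and small sets $a_\alpha\subseteq\mu$ be given. By completeness there is $\sigma<\kappa$ with $Y=\{\alpha:|a_\alpha|=\sigma\}\notin I$. For $\alpha\in Y$ let $e_\alpha$ map $\sigma$ onto $a_\alpha$, and put
$$Y_{i,\gamma}=\{\alpha\in Y:e_\alpha(i)=\gamma\}\qquad(i<\sigma,\ \gamma<\mu).$$
For fixed $i$ these sets are pairwise disjoint. So $b=\{\gamma:Y_{i,\gamma}\notin I\text{ for some }i<\sigma\}$ is small.

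Remove from $Y$ all the $Y_{i,\gamma}$ which belong to $I$. There are fewer than $\lambda$ of them, so the remainder $W$ is not in $I$, and $|W|=\lambda$. For $\alpha\in W$ we have $a_\alpha\subseteq b$. Thus (B) holds, and hence so does (A).

Small subsets of $\lambda$ are bounded, so (A) gives $\operatorname{cov}(\lambda,\kappa,\kappa,2)\le\lambda$. Equality holds because fewer than $\lambda$ small sets cannot cover $\lambda$.

(2) By Ulam's theorem [U], a real valued measurable cardinal is weakly inaccessible, so $\lambda$ is regular and $\lambda>\aleph_1$. Apply (1) to the ideal of null sets, with $\kappa=\aleph_1$. $\blacksquare_{1.3}$

## 2. Cofinal Sets and Their Limits in Small Products

The first two claims adapt standard arguments of Shelah. Claim 2.1 follows the construction of strongly increasing sequences (see [Sh355, §1] and [AM, §2]), but arbitrary ladders suffice. Claim 2.2 follows the construction of universal sequences (see [AM, §4]), with the ideals $J_{<\theta}$ left out. We have not met Claim 2.3 elsewhere. The projection it uses is familiar from [Sh430, 6.1]. Cofinal sets closed under $\kappa$-limits are obtained by another route, from pcf generators, in [GoSh, 2.4].

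**From now on we assume (B).** Let
$$L=\{\gamma<\lambda:\operatorname{cf}(\gamma)>\kappa\}.$$
For $x\subseteq L$, let $\prod x$ be the set of functions $f$ on $x$ with $f(\gamma)<\gamma$ for all $\gamma\in x$. Order and suprema are pointwise, and the empty supremum is the zero function. The set $\prod x$ is closed under $f\mapsto f+1$ and under suprema of at most $\kappa$ functions.

For an ultrafilter $D$ on $x$, write $f<_Dg$ if $\{\gamma:f(\gamma)<g(\gamma)\}\in D$. By the closure properties just noted, the cofinality of the linear order $\prod x/D$ is a regular cardinal $>\kappa$.

If $x$ is small, the ranges of members of $\prod x$ are small subsets of $\sup x$, which is a set of size $<\lambda$. So (B) yields:

$(**)$ If $x\subseteq L$ is small and $f_\alpha\in\prod x$ for $\alpha<\lambda$, then there are a small set $b$ and $W\subseteq\lambda$ of cardinality $\lambda$ such that $\operatorname{Rang}(f_\alpha)\subseteq b$ for all $\alpha\in W$.

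**2.1 Claim.** *If $x\subseteq L$ is small and $D$ is an ultrafilter on $x$, then $\operatorname{cf}(\prod x/D)\le\lambda$.*

*Proof.* Otherwise any $\lambda$ members of $\prod x$ have a strict upper bound modulo $D$. For each $\delta<\lambda$ of cofinality $\kappa$, fix a cofinal $C_\delta\subseteq\delta$ of order type $\kappa$. By induction on $\alpha<\lambda$, choose $f_\alpha\in\prod x$ which is $<_D$-above every $f_\beta$ with $\beta<\alpha$, and also $<_D$-above all the functions
$$g_{\delta,\alpha}=\sup\{f_\beta:\beta\in C_\delta\cap\alpha\}\qquad(\delta<\lambda,\ \operatorname{cf}(\delta)=\kappa).$$

Take $b$ and $W$ from $(**)$, and let $\delta$ be the supremum of the first $\kappa$ elements of $W$. The sets
$$y_\alpha=\{(\gamma,\xi)\in x\times b:\xi<g_{\delta,\alpha}(\gamma)\}\qquad(\alpha<\delta)$$
increase with $\alpha$. By $(*)$ they are constant from some $\alpha\in W\cap\delta$ on. Pick $\beta\in C_\delta$ above $\alpha$. Then
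$$g_{\delta,\alpha}<_Df_\alpha<_Df_\beta\le g_{\delta,\beta+1}.$$
So for some $\gamma\in x$ the pair $(\gamma,f_\alpha(\gamma))$ lies in $y_{\beta+1}\setminus y_\alpha$, a contradiction. $\blacksquare_{2.1}$

**2.2 Claim.** *If $x\subseteq L$ is small, then $(\prod x,\le)$ has a cofinal subset of cardinality $\le\lambda$.*

*Proof.* It is enough to show:

$\otimes$ For each regular $\theta$ with $\kappa<\theta\le\lambda$, there is $G_\theta\subseteq\prod x$ of size $\le\theta$ which is cofinal modulo every ultrafilter $D$ with $\operatorname{cf}(\prod x/D)=\theta$.

[Why is this enough? The set $G=\bigcup_\theta G_\theta$ has size $\le\lambda$. Let $g\in\prod x$. By 2.1, every ultrafilter on $x$ contains one of the sets $\{\gamma:g(\gamma)<f(\gamma)\}$ with $f\in G$. Hence finitely many of these sets cover $x$, since otherwise some ultrafilter would contain all their complements. So the suprema of finite subsets of $G$ are cofinal in $\prod x$.]

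Suppose that $\otimes$ fails for $\theta$. By induction on $\zeta<\kappa$ we choose an ultrafilter $D_\zeta$ on $x$ and a sequence $\langle f^\zeta_\xi:\xi<\theta\rangle$ in $\prod x$ which is strictly increasing and cofinal modulo $D_\zeta$. At stage $\zeta$ put
$$h^\zeta_\xi=\sup_{\epsilon<\zeta}f^\epsilon_\xi\qquad(\xi<\theta).$$
The family $\{h^\zeta_\xi:\xi<\theta\}$ cannot serve as $G_\theta$. So it is bounded modulo some $D_\zeta$ with $\operatorname{cf}(\prod x/D_\zeta)=\theta$. Choose the new sequence so that its first term $f^\zeta_0$ is a strict upper bound of this family modulo $D_\zeta$.

Let $g=\sup_{\zeta<\kappa}f^\zeta_0\in\prod x$. As $\theta$ is regular and $\theta>\kappa$, a single $\xi<\theta$ satisfies $g<_{D_\zeta}f^\zeta_\xi$ for all $\zeta<\kappa$. Thus
$$h^\zeta_\xi<_{D_\zeta}g<_{D_\zeta}h^{\zeta+1}_\xi\qquad(\zeta<\kappa).$$
The sets $y_\zeta=\{\gamma\in x:g(\gamma)<h^\zeta_\xi(\gamma)\}$ increase with $\zeta$, and $y_{\zeta+1}\setminus y_\zeta\in D_\zeta$ for every $\zeta<\kappa$. This contradicts $(*)$. $\blacksquare_{2.2}$

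For $F\subseteq\prod x$, let $F^*$ be the set of suprema of $\le$-increasing $\kappa$-sequences from $F$. So $F^*\subseteq\prod x$.

**2.3 Claim.** *If $x\subseteq L$ is small, $F\subseteq\prod x$ and $|F|\le\lambda$, then $|F^*|\le\lambda$.*

*Proof.* Write $F$ as the union of an increasing $\lambda$-sequence of sets of size $<\lambda$. Every $\kappa$-sequence from $F$ lies in one of them. So it is enough to show that $|F|<\lambda$ implies $|F^*|<\lambda$.

If this fails, $(**)$ gives a small set $b$ which includes the ranges of $\lambda$ distinct members of $F^*$. Let $g$ be one of them, say the supremum of the increasing sequence $\langle f_\zeta:\zeta<\kappa\rangle$ from $F$. By $(*)$, the sets $\{(\gamma,\xi)\in x\times b:\xi<f_\zeta(\gamma)\}$ are constant from some $\zeta$ on. For this $\zeta$ and every $\gamma\in x$, no member of $b$ lies in the interval $[f_\zeta(\gamma),g(\gamma))$. Since $g(\gamma)\in b$, we get
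$$g(\gamma)=\min\{\xi\in b:\xi\ge f_\zeta(\gamma)\}\qquad\text{for all }\gamma\in x.$$
So $g$ is determined by the fixed set $b$ and one member of $F$. There are therefore at most $|F|<\lambda$ such functions $g$, a contradiction. $\blacksquare_{2.3}$

## 3. Covering by Countably Many Chains

The descent below stands in for the Skolem hull argument of [Sh430]. It is close to the partition refinements of [Ei, §2], which develop an idea of [Sh410]. In both, small cofinalities are handled by listing a cofinal set, and large ones by a bounding function. We also need a single bounding function whose restrictions to $\kappa$ different small sets all come from families fixed in advance. The usual interleaving argument for intersecting clubs (compare [GoSh, 2.2]) produces this function, and 2.3 bounds the size of the families.

**3.1 Proof of 1.2.** For each nonzero $\gamma\in\lambda\setminus L$, fix $c_\gamma\colon\kappa\to\gamma$ such that every $\alpha<\gamma$ is $\le$ some value of $c_\gamma$. Let $c_0$ be constantly $0$. For each small $x\subseteq\lambda$, use 2.2 to fix a cofinal $F_x\subseteq\prod(x\cap L)$ of size $\le\lambda$.

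Let $\mathcal P$ be the least family which contains $\{\gamma\}$ for every $\gamma<\lambda$ and satisfies:

$\oplus$ If $x\in\mathcal P$, $g\in F_x^*$ and $\zeta<\kappa$, then
$$\operatorname{Rang}(g)\cup\{c_\gamma(i):\gamma\in x\setminus L,\ i<\zeta\}\in\mathcal P.$$

This operation takes small subsets of $\lambda$ to small subsets of $\lambda$. By 2.3, each $x$ gives rise to at most $\lambda$ sets. So $\mathcal P\subseteq\mathcal S_{<\kappa}(\lambda)$ and $|\mathcal P|\le\lambda$.

Now let $A\subseteq\lambda$ have cardinality $\kappa$. We construct $\mathcal P$-unions $X_n$ for $n<\omega$, starting with $X_0=\{\sup A\}$, such that:

$\odot$ If $\alpha\in A$, $\gamma\in X_n$ and $\alpha<\gamma$, then $\alpha\le\gamma'<\gamma$ for some $\gamma'\in X_{n+1}$.

This suffices. If some $\alpha\in A$ belonged to no $X_n$, then repeated use of $\odot$, starting from $\sup A$, would give an infinite strictly decreasing sequence of ordinals.

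Suppose that $X_n=\bigcup_{\zeta<\kappa}x_\zeta$, where the $x_\zeta\in\mathcal P$ increase with $\zeta$. Choose an increasing sequence $\langle h_\epsilon:\epsilon<\kappa\rangle$ in $\prod(X_n\cap L)$, together with functions $f_{\epsilon,\zeta}\in F_{x_\zeta}$, such that:

(a) $h_0(\gamma)=\sup(A\cap\gamma)$ for $\gamma\in X_n\cap L$;

(b) $h_\epsilon\le f_{\epsilon,\zeta}\le h_{\epsilon+1}$ on $x_\zeta\cap L$, for all $\epsilon,\zeta<\kappa$.

[Why is this possible? Given $h_\epsilon$, choose each $f_{\epsilon,\zeta}$ by the cofinality of $F_{x_\zeta}$. Let $h_{\epsilon+1}(\gamma)=\sup\{f_{\epsilon,\zeta}(\gamma):\zeta<\kappa,\ \gamma\in x_\zeta\}$, and take suprema at limit stages. Each value at $\gamma$ is a supremum of at most $\kappa$ ordinals below $\gamma$, and $\operatorname{cf}(\gamma)>\kappa$.]

Let $h=\sup_{\epsilon<\kappa}h_\epsilon\in\prod(X_n\cap L)$. By (b), for each $\zeta$ the sequence $\langle f_{\epsilon,\zeta}:\epsilon<\kappa\rangle$ is increasing with supremum $h\restriction(x_\zeta\cap L)$. So this restriction belongs to $F^*_{x_\zeta}$. By $\oplus$,
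$$x'_\zeta=\{h(\gamma):\gamma\in x_\zeta\cap L\}\cup\{c_\gamma(i):\gamma\in x_\zeta\setminus L,\ i<\zeta\}$$
belongs to $\mathcal P$. These sets increase with $\zeta$, so $X_{n+1}=\bigcup_{\zeta<\kappa}x'_\zeta$ is a $\mathcal P$-union.

It remains to check $\odot$. Let $\alpha\in A$ and $\alpha<\gamma\in X_n$. If $\gamma\in L$, take $\gamma'=h(\gamma)$, which satisfies $\alpha\le\gamma'<\gamma$ by (a). If $\gamma\notin L$, then $\operatorname{Rang}(c_\gamma)\subseteq X_{n+1}$, and we take for $\gamma'$ a value of $c_\gamma$ which is $\ge\alpha$. $\blacksquare_{1.2}$
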